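\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PROD}{\mathsf{prod}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfs}{\mathfrak{s}}

\title{A Short Proof that Weitz-Style Reductions Fail\\ for Multispin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

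\begin{document}
\maketitle

\begin{abstract}
Weitz's reduction computes a marginal of a two-state spin system by replacing the correlated neighbors of a vertex with independent ones. Liu, Mani and Pernice \cite{LMP24} proved that with three or more states this can be impossible, even if the replacement is random and marginals are averaged through a monotone potential. Their proof optimizes belief propagation over all product measures and classifies the optimizers, which shows that the image of the product measures is nonconvex.

We give a half-page proof of their theorem that needs neither the global optimization nor nonconvexity. It uses the fact that external fields cannot enlarge the support of a measure. The proof requires fewer hypotheses, and so it also covers the antiferromagnetic Potts model and proper colorings, two cases that they left open.
\end{abstract}

\section{Introduction}
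A \emph{$q$-spin system} on a graph $(V,E)$ gives a configuration $\sigma\in[q]^V$ probability proportional to $\prod_{uv\in E}A_{\sigma(u),\sigma(v)}$, where $A\in\R_{\ge0}^{q\times q}$ is a symmetric \emph{interaction matrix}. The basic example is the \emph{Potts model}
\[
    A=\ind\ind^\top+(\beta-1)I,
\]
which is ferromagnetic for $\beta>1$ and antiferromagnetic for $0\le\beta<1$. At $\beta=0$ it is the uniform distribution on proper colorings. Many algorithms for counting and sampling in these systems work by estimating the marginal law of one vertex. This is easy on a tree, where deleting the vertex makes its neighbors independent.

For $q=2$, Weitz \cite{Wei06} showed that the neighbors may be treated as independent on any graph, provided that the marginal of each is computed under suitable external fields. Liu, Mani and Pernice \cite{LMP24} formulated a multispin analogue of this reduction and constructed interaction matrices for which it does not exist. Our aim is to prove their theorem as simply as possible.

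\subsection{Background and Main Results}
We first recall the setting of \cite{LMP24}.

\paragraph{Notation.}
Fraktur letters denote spins, $\triangle_q$ is the simplex of distributions on $[q]$, and $\delta_\mfa$ is the point mass at $\mfa$. The \emph{belief propagation functional} $F=F_{A,d}$ sends a distribution $\mu$ on $[q]^d$ to the point of $\triangle_q$ with coordinates
\begin{equation}\label{e:bp}
    F_\mfc(\mu)=\frac{\E_{\tau\sim\mu}\bigl[\prod_{i=1}^d A_{\mfc,\tau(i)}\bigr]}{\E_{\tau\sim\mu}[Z(\tau)]},
    \qquad\text{where}\quad
    Z(\tau)=\sum_{\mfk\in[q]}\prod_{i=1}^d A_{\mfk,\tau(i)}.
\end{equation}
This is the marginal of a vertex whose $d$ neighbors have joint law $\mu$ once the vertex is deleted. An \emph{external field} $\bm\lambda\in\R_{\ge0}^{d\times q}$ tilts $\mu$ to the distribution
\[
    (\bm\lambda\star\mu)(\tau)\propto\mu(\tau)\prod_{j=1}^d\bm\lambda_{j,\tau(j)}.
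\]
For a tuple of fields $\Lambda=(\bm\lambda^{(1)},\dots,\bm\lambda^{(d)})$, we write
\[
    P_\Lambda\mu=\bigotimes_{i=1}^d\bigl(\bm\lambda^{(i)}\star\mu\bigr)_i
\]
for the product measure whose $i$th factor is the $i$th marginal of the $i$th tilt. A \emph{potential} is a strictly monotone function $\varphi:[0,1]\to\R$, applied to vectors entrywise. Strictness is also the convention of \cite{LMP24}, where potentials must be invertible.

\begin{definition}[\cite{LMP24}]\label{d:reduction}
A \emph{Weitz-style reduction for $A$ in degree $d$} consists of a potential $\varphi$ and a distribution $\xi$ on tuples of fields such that
\begin{equation}\label{e:reduction}
    \varphi\bigl(F(\mu)\bigr)=\E_{\Lambda\sim\xi}\Bigl[\varphi\bigl(F(P_\Lambda\mu)\bigr)\Bigr]
\end{equation}
for every distribution $\mu$ on $[q]^d$.
\end{definition}

Whenever we say that \eqref{e:reduction} holds at $\mu$, it is understood that $P_\Lambda\mu$ is defined for $\xi$-almost every $\Lambda$. The important requirement is that $\xi$ does not depend on $\mu$. Weitz's construction for $q=2$ has this form, with $\xi$ a point mass. The following is the main theorem of \cite{LMP24}, together with the precise version given in Section~2 of that paper.

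\begin{theorem}[Liu, Mani and Pernice]\label{t:main}
For each $d\ge2$ and each number of spins greater than two, there is a family of symmetric interaction matrices with no Weitz-style reduction in degree $d$.

More precisely, let $q,d\ge2$ and $\beta\ge1$, and let $A\in\R_{\ge0}^{q\times q}$ be a symmetric matrix such that
\begin{enumerate}
    \item[(a)] $A\ge\ind\ind^\top$ entrywise and $A\ne\ind\ind^\top$;
    \item[(b)] the maximum of $\mfb\mapsto\sum_{\mfk}A_{\mfk,\mfb}^d$ is attained at two spins whose columns in $A$ are different.
\end{enumerate}
Then the $(q+1)$-spin interaction matrix
\[
    B=\begin{bmatrix}\beta&\ind^\top\\ \ind&A\end{bmatrix}
\]
has no Weitz-style reduction in degree $d$.
\end{theorem}

Our proof looks at only two columns of the matrix, and it does not distinguish attraction from repulsion. It therefore gives the following with no further work. The range $\beta<1$ was left open in \cite{LMP24}.

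\begin{corollary}\label{c:potts}
For all $q\ge3$, $d\ge2$ and $\beta\in[0,\infty)\setminus\{1\}$, the $q$-state Potts model has no Weitz-style reduction in degree $d$.
\end{corollary}

\paragraph{On the Image of Belief Propagation.}
Let $\cF_{A,d}$ be the image of $F$, and let $\cF_{A,d}^{\PROD}$ be the image of the product measures alone. The argument of \cite{LMP24} rests on a lemma which shows that $\cF_{B,d}^{\PROD}$ is nonconvex, and Section~4 of that paper asks whether $\cF_{A,d}^{\PROD}=\cF_{A,d}$ is enough for a deterministic reduction to exist. The answer is no. In Section~\ref{s:convex} we check that both sets are the whole simplex for proper $3$-colorings, a case of Corollary~\ref{c:potts}.

\subsection{Prior Works}
Li, Lu and Yin \cite{LLY13} used Weitz's reduction to obtain algorithms for antiferromagnetic two-spin systems. For more spins, Nair and Tetali \cite{NT07} and Gamarnik and Katz \cite{GK12} built computation trees that carry more information than ordinary belief propagation does. Sly \cite{Sly08} showed that uniqueness on the regular tree need not transfer to other graphs of the same degree. Under girth assumptions, rapid mixing for colorings has been proved without a Weitz-style reduction \cite{CLMM23,CL26}. We use none of these results.

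\paragraph{On the Original Proof.}
The only earlier proof of Theorem~\ref{t:main} that we know is the one in \cite{LMP24}, and we keep several of its ideas. These are to test \eqref{e:reduction} on mixtures of monochromatic configurations, to bound $Z$ by the AM--GM inequality, and to use an extremal coordinate of $F$ to force the product measures to be point masses, which cannot respond to the mixture weights.

The difference is in what ``extremal'' means. The main lemma of \cite{LMP24} minimizes the marginal of the added spin of $B$ over \emph{all} product measures. It eliminates that spin from the neighbors, relaxes to arbitrary measures, passes to color frequencies, and classifies the minimizers.\footnote{As stated, that classification needs a small correction when maximizing columns are repeated. If $d=2$ and $A$ has rows $(5,5,1)$, $(5,5,1)$, $(1,1,7)$, then $\delta_1\otimes\delta_2$ is a minimizer that is not monochromatic. The issue does not arise in our proof.} We observe that this problem never has to be solved. If $\mu$ uses only two spins, then so does $P_\Lambda\mu$, and the values of $F$ on other product measures are irrelevant. What remains is the one-line inequality \eqref{e:amgm}. Condition (a), the bound $\beta\ge1$ and the maximality in (b) served only the global problem, and all three disappear with it.

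\section{Proof of Theorem~\ref{t:main}}\label{s:proof}
We prove a more general statement, which has only the hypotheses that the argument uses.

\begin{theorem}\label{t:technical}
Let $d\ge2$ and $A\in\R_{\ge0}^{q\times q}$. Suppose that there are spins $\mfa,\mfb,\mfc,\mfs$, not necessarily all distinct, with
\[
    \sum_{\mfk\in[q]}A_{\mfk,\mfa}^d=\sum_{\mfk\in[q]}A_{\mfk,\mfb}^d,
    \qquad A_{\mfc,\mfa}\ne A_{\mfc,\mfb},
    \qquad A_{\mfs,\mfa}=A_{\mfs,\mfb}>0.
\]
Put $\mu_t=t\,\delta_\mfa^{\otimes d}+(1-t)\,\delta_\mfb^{\otimes d}$. Then no potential $\varphi$ and distribution $\xi$ satisfy \eqref{e:reduction} at both $\mu_{1/3}$ and $\mu_{2/3}$.
\end{theorem}

\begin{proof}
Scaling $A$ does not change $F$, so assume that the two sums equal $1$. For $\tau\in\{\mfa,\mfb\}^d$, the AM--GM inequality in each row gives
\begin{equation}\label{e:amgm}
    Z(\tau)=\sum_{\mfk}\prod_{i=1}^d A_{\mfk,\tau(i)}\le\frac1d\sum_{i=1}^d\sum_{\mfk}A_{\mfk,\tau(i)}^d=1.
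\end{equation}
Equality holds if $\tau$ is monochromatic, and otherwise row $\mfc$ makes the inequality strict. Put $p=A_{\mfs,\mfa}^d>0$. By \eqref{e:bp}, every distribution $\rho$ on $\{\mfa,\mfb\}^d$ satisfies
\begin{equation}\label{e:test}
    F_\mfs(\rho)=\frac{p}{\E_\rho[Z]}\ge p,
    \quad\text{with equality iff $\rho$ charges only monochromatic configurations.}
\end{equation}

Suppose that \eqref{e:reduction} holds at $\mu_t$ for $t\in\{\frac13,\frac23\}$. The $i$th factor of $P_\Lambda\mu_t$ is proportional to
\[
    t\Bigl(\prod_j\bm\lambda^{(i)}_{j,\mfa}\Bigr)\delta_\mfa+(1-t)\Bigl(\prod_j\bm\lambda^{(i)}_{j,\mfb}\Bigr)\delta_\mfb,
\]
so \emph{the support of $P_\Lambda\mu_t$ lies in $\{\mfa,\mfb\}^d$ and is the same for both values of $t$}. By \eqref{e:test},
\[
    F_\mfs(P_\Lambda\mu_t)\ge p=F_\mfs(\mu_t).
\]
Since $\varphi$ is strictly monotone, coordinate $\mfs$ of \eqref{e:reduction} forces equality almost surely. So $P_\Lambda\mu_t$ charges only $(\mfa,\dots,\mfa)$ and $(\mfb,\dots,\mfb)$. A product measure charging both would also charge $(\mfa,\mfb,\dots,\mfb)$, hence $P_\Lambda\mu_t$ is almost surely a point mass.

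Point masses with the same support are equal, so $P_\Lambda\mu_{1/3}=P_\Lambda\mu_{2/3}$ almost surely. Now \eqref{e:reduction} and the injectivity of $\varphi$ give $F(\mu_{1/3})=F(\mu_{2/3})$. This is false, because $F_\mfc(\mu_t)=tA_{\mfc,\mfa}^d+(1-t)A_{\mfc,\mfb}^d$ and $A_{\mfc,\mfa}\ne A_{\mfc,\mfb}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:potts}]
Apply Theorem~\ref{t:technical} to $B$. Take $\mfa,\mfb$ to be the two spins in (b), $\mfc$ a row in which their columns differ, and $\mfs$ the added spin. Then $B_{\mfs,\mfa}=B_{\mfs,\mfb}=1$, and the two sums of $d$th powers in $B$ agree, since each is $1$ plus the maximum in (b).

For the Potts matrix with $q\ge3$ and $\beta\ne1$, take $\mfa=\mfc=1$, $\mfb=2$ and $\mfs=3$. This proves the corollary, and it supplies the families in the first sentence of Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
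The proof allows fields with zero entries, such as pinnings, and only these call for a second input. If all fields are positive, then $P_\Lambda\mu_{1/3}$ has support $\{\mfa,\mfb\}^d$, and \eqref{e:test} contradicts \eqref{e:reduction} at once. The proof also applies unchanged to potentials such as $\log$ that are infinite at $0$, since $p$ and $F_\mfc(\mu_t)$ are positive.
\end{remark}

\section{Convexity of \texorpdfstring{$\cF_{A,d}^{\PROD}$}{Fprod} for Proper 3-Colorings}\label{s:convex}
This section is not needed for Theorem~\ref{t:main}. It shows that the obstruction of Theorem~\ref{t:technical} is present even when product measures achieve every marginal.

\begin{proposition}
If $q=3$, $d\ge2$ and $A=\ind\ind^\top-I$, then $\cF_{A,d}^{\PROD}=\cF_{A,d}=\triangle_3$.
\end{proposition}

\begin{proof}
For this matrix, $F_\mfc(\nu_1\otimes\dots\otimes\nu_d)\propto\prod_i(1-\nu_i(\mfc))$. Let $x\in\triangle_3$. After permuting the colors we may assume $x_1\le\frac13$, so that $u=x_2+x_3\ge\frac23$. Take
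\[
    \nu_1=\frac{(0,\,x_3,\,x_2)}{u},\qquad \nu_2=\frac{(2u-x_1,\,x_1,\,x_1)}{2u+x_1},
\]
and let any remaining factors be uniform. Then $\ind-\nu_1=(1,x_2/u,x_3/u)$, the vector $\ind-\nu_2$ is a positive multiple of $(x_1,u,u)$, and each remaining $\ind-\nu_i$ equals $\frac23\ind$. Their entrywise product is a positive multiple of $x$, so $x\in\cF_{A,d}^{\PROD}$.
\end{proof}

\section{Future Directions}
Definition~\ref{d:reduction} asks for \eqref{e:reduction} at every input, and both our proof and the original one take advantage of this. When $A$ has positive entries, the law of a neighborhood in a graph is supported on a product set under any external fields, so the measures $\mu_t$ with $0<t<1$ do not arise in this way. An algorithm would need the identity only at the inputs that it meets. Theorem~\ref{t:technical} does not settle this weaker requirement.

\begin{question}
Fix $q\ge3$, $\Delta\ge3$ and $0<\beta<1$. For the Potts model, can one pair $(\varphi,\xi)$ satisfy \eqref{e:reduction} with $d=\Delta-1$ at all neighborhood laws that arise in graphs of maximum degree $\Delta$ with external fields?
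\end{question}

Liu, Mani and Pernice also propose replacing \eqref{e:reduction} by an inequality between distances \cite[Section~4]{LMP24}. Our argument uses the exact identity and does not address that relaxation.

\end{document}
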